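\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Lifting Sobolev Inequalities]{Lifting Sobolev Inequalities from Real-Valued to Vector-Valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inequalities which bound the differences $u(\xi)-u(\eta)$ in $L^q(\mu)$ by the gradient of $u$ in $L^p$, where $\mu$ is an arbitrary measure on pairs of points. If $q>p$, every such inequality for real-valued functions holds for functions with values in any Banach space. The constant grows at most by the factor $200q/(q-p)$, whatever the open set and its dimension. The principle extends to nonlocal energies and metric targets, where the order of this factor is optimal. On $\R^d$ we determine all exponents for which lifting is always possible: this happens if and only if $q>p$, or $p>d$, or $p=1$ and $d\leq2$. Applications include fractional Sobolev embeddings on arbitrary open sets.
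\end{abstract}

\maketitle

\section{Introduction}
Sobolev functions with values in a Banach space $X$ are an everyday tool in evolution equations (see \cite{Amann}), in harmonic and stochastic analysis (see \cite{HNVW}) and in analysis on metric spaces (see \cite{HKST}). One often knows an estimate for real-valued functions and needs it for $X$-valued ones. Arendt and Kreuter \cite{AK} showed how to lift estimates for the \emph{size} of $u$, such as embeddings into $L^q$: one applies them to the Sobolev function $\|u\|_X$. This does not lift estimates for the \emph{oscillation} of $u$, since $\|u\|_X$ can be constant when $u$ is not. Those are usually transferred by going through the scalar proof again. In this article we determine when the scalar statement is enough.\\

Let $\Omega\subset\R^d$ be open, let $1\leq p,q<\infty$ and let $\mu$ be a $\sigma$-finite Borel measure on $\Omega\times\Omega$. We denote by $C_X(\mu)\in[0,\infty]$ the best constant in the \emph{two-point inequality}
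\begin{align}\label{twopoint}
\left(\int_{\Omega\times\Omega}\|u(\xi)-u(\eta)\|_X^q\,d\mu(\xi,\eta)\right)^{1/q}\leq C\left(\int_\Omega|\nabla u|^p\right)^{1/p}
\end{align}
for continuous $u\in W^{1,p}(\Omega,X)$. Sobolev--Poincar\'e inequalities, estimates for weighted Gagliardo seminorms and estimates for such seminorms of traces on subsets of $\Omega$ all have this form. Our main result, Theorem \ref{main}, says that
\begin{align*}
C_X(\mu)\leq\frac{200\,q}{q-p}\,C_\R(\mu)\qquad\text{whenever }q>p.
\end{align*}
Nothing is assumed about $X$, $\Omega$ or $\mu$. The gradient may also be replaced by a second two-point expression, and $X$ by a metric space.\\

Without a gain of integrability the answer depends on the dimension. For $\Omega=\R^d$ we prove in Theorem \ref{classification} that all two-point inequalities lift to all Banach spaces if and only if
\begin{align*}
q>p,\qquad\text{or}\qquad p>d,\qquad\text{or}\qquad p=1\text{ and }d\leq2.
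\end{align*}
For $1<p\leq d$ and $q\leq p$, lifting fails in every Banach space that is not superreflexive. For $p=q=1$ and $d\geq3$ it fails in $c_0$. The single case $d=2$, $p=q=1$ rests on the recent solution of the planar embedding conjecture \cite{Planar}. No other result here depends on that preprint.\\

The closest earlier result known to us is due to Heinonen, Koskela, Shanmugalingam and Tyson \cite{HKST}: for a doubling measure, the validity of Poincar\'e inequalities on all balls is independent of the target space. It uses the geometry of the domain and a whole family of inequalities. A single inequality with $p=q$ on a graph with $n$ vertices lifts with a loss of order $1+(\log n)/p$. This is the dual form of the embedding theorem of Bourgain \cite{Bourgain85} and Matou\v{s}ek \cite{Matousek}, and expander graphs show that the loss occurs \cite{LLR,Matousek}. Our argument gives their theorem as a limiting case. The role of the condition $q>p$ resembles that in the Christ--Kiselev Lemma \cite{CK}. It matters that (\ref{twopoint}) involves differences: a general operator from $L^p$ to $L^q$ with $q>p$ need not extend to vector-valued functions, as the Fourier transform shows.\\

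Like \cite{AK} we compose $u$ with real-valued Lipschitz functions, but we adapt them to $u$. They are constructed in Section \ref{section support} by combining Bourgain's method with a minimax argument from voting theory \cite{CJMW}. Section \ref{section gain} contains the lifting theorem. The classification on $\R^d$ is stated in Section \ref{section nogain}, where we prove its positive part. The counterexamples occupy Sections \ref{section trees} and \ref{section one}, and Section \ref{section embeddings} gives applications.\\

All Banach spaces are real. We write $|\nabla u|=(\sum_j\|D_ju\|_X^2)^{1/2}$ and $\|\nabla u\|_p$ for the $L^p$-norm of this function. Further $\delta u(\xi,\eta)=u(\xi)-u(\eta)$. Closed balls are denoted by $\overline{B}(x,r)$, and $\omega_G$ is Lebesgue measure on a set $G$, normalized to have mass one. For $p<q$ we put
\begin{align*}
\Lambda_{p,q}:=\frac{200\,q}{q-p}.
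\end{align*}

\section{Lipschitz Functions with Small Support}\label{section support}
This section takes place entirely in the target space. The measure $m$ below will later describe where a Sobolev function spends its energy.

\begin{theorem}\label{key}
Let $(M,\rho)$ be a separable metric space, $m$ a finite Borel measure on $M$ and $\mu$ a Borel measure on $M\times M$. Let $1\leq q<\infty$ and $0<\frac1p-\frac1q\leq1$. Assume that
\begin{align}\label{test}
\|\delta\varphi\|_{L^q(\mu)}\leq m(\{\varphi>0\})^{1/p}
\end{align}
for every $1$-Lipschitz function $\varphi:M\rightarrow[0,\infty)$. Then
\begin{align*}
\|\rho\|_{L^q(\mu)}\leq\Lambda_{p,q}\,m(M)^{1/p}.
\end{align*}
\end{theorem}

We will test (\ref{test}) with functions indexed by a random point $z$. The function belonging to $z$ lives on those $x$ for which $z$ is unusually close to $x$. The next lemma chooses the law of $z$ so that this set is small for \emph{every} $z$. The first half of its proof is the argument of Cheng, Jiang, Munagala and Wang \cite{CJMW} for the existence of stable lotteries.

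\begin{lemma}\label{lottery}
Let $m(M)=1$, let $Z\subset M$ be finite and nonempty and let $t>0$. There exists a probability measure $\sigma_t$ on $Z$ such that
\begin{align*}
m\left(\left\{x\in M:\sigma_t\big(\overline{B}(x,\rho(x,z))\big)<t\right\}\right)\leq4t\qquad\text{for all }z\in Z.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $t\leq\frac14$. Let $N=\lfloor1/(2t)\rfloor$. For $S=(s_1,\ldots,s_N)\in Z^N$ and $z\in Z$ put
\begin{align*}
P(S,z):=m\big(\{x:\rho(x,z)<\rho(x,s_i)\text{ for all }i\}\big).
\end{align*}
Let $\tau$ be a probability measure on $Z$ and let $z,s_1,\ldots,s_N$ be independent with law $\tau$. For fixed $x$, at most one of these $N+1$ points is strictly closer to $x$ than all the others. By symmetry $\E P(S,z)\leq1/(N+1)\leq2t$. Hence for every $\tau$ there is an $S$ with $\int P(S,z)\,d\tau(z)\leq2t$. The Minimax Theorem for finite matrices now gives a random element $S$ of $Z^N$ such that
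\begin{align*}
\E P(S,z)\leq2t\qquad\text{for every }z\in Z.
\end{align*}

Define $\sigma_t(A):=\frac1N\sum_i\mathbb{P}(s_i\in A)$. If the ball $\overline{B}(x,\rho(x,z))$ has $\sigma_t$-measure less than $t$, then with probability at least $1-Nt\geq\frac12$ it contains none of the $s_i$. Thus the set of such $x$ has measure at most $2\,\E P(S,z)\leq4t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $m=0$, replace it by an arbitrarily small point mass. After multiplying $m$ and $\mu$ by constants we may then assume that $m(M)=1$. Fix a finite nonempty set $Z\subset M$. Put $\theta=4^{-q}$ and $t_j=2^{j+1}\theta^j$. With $\sigma_*$ the uniform distribution on $Z$, let
\begin{align*}
\sigma:=\tfrac12\sigma_*+\sum_{j\geq1}2^{-j-1}\sigma_{t_j}.
\end{align*}
This probability measure charges every point of $Z$. For $j\geq0$ and $z\in Z$ define
\begin{align*}
r_j(x)&:=\min\{r\geq0:\sigma(\overline{B}(x,r))\geq\theta^j\},\\
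\varphi_{j,z}(x)&:=\tfrac12\big(r_j(x)-\rho(x,z)\big)^+.
\end{align*}
All these functions are $1$-Lipschitz. The sequence $r_j(x)$ decreases, starts at $\max_{z\in Z}\rho(x,z)$ and is eventually equal to $\dist(x,Z)$.\\

We first estimate $a_{j,z}:=m(\{\varphi_{j,z}>0\})$. For each $x$ the set of all $z$ with $\rho(x,z)<r_j(x)$ has $\sigma$-measure less than $\theta^j$. Integration over $x$ gives
\begin{align}\label{mean}
\int_Za_{j,z}\,d\sigma(z)\leq\theta^j.
\end{align}
If $j\geq1$ and $\varphi_{j,z}(x)>0$, then $\overline{B}(x,\rho(x,z))$ has $\sigma$-measure less than $\theta^j$, and hence $\sigma_{t_j}$-measure less than $t_j$. Lemma \ref{lottery} yields
\begin{align}\label{max}
a_{j,z}\leq4t_j\leq8\cdot2^{-qj}\qquad(z\in Z),
\end{align}
which is trivially true for $j=0$ as well.\\

Next we recover the metric from these functions. Fix $x,y\in M$, abbreviate $\rho=\rho(x,y)$ and $R_j=r_j(x)+r_j(y)$, and put
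\begin{align*}
\Delta_j(x,y):=\min\{R_j,\rho\}-\min\{R_{j+1},\rho\}\geq0.
\end{align*}
Since $R_0\geq\rho$ we have
\begin{align}\label{telescope}
\sum_{j\geq0}\Delta_j(x,y)=\big(\rho(x,y)-\dist(x,Z)-\dist(y,Z)\big)^+.
\end{align}
Suppose that $\Delta_j(x,y)>0$, so that $R_{j+1}<\rho$. Take points $z\in\overline{B}(x,r_{j+1}(x))$ and $z'\in\overline{B}(y,r_{j+1}(y))$ of $Z$. As $\rho(x,z')\geq\rho-r_{j+1}(y)$, we obtain
\begin{align*}
2\varphi_{j,z}(x)-2\varphi_{j,z'}(x)&=\min\{r_j(x),\rho(x,z')\}-\rho(x,z)\\
&\geq\min\{r_j(x)-r_{j+1}(x),\,\rho-R_{j+1}\}.
\end{align*}
In the same way
\begin{align*}
2\varphi_{j,z'}(y)-2\varphi_{j,z}(y)\geq\min\{r_j(y)-r_{j+1}(y),\,\rho-R_{j+1}\}.
\end{align*}
The right-hand sides add up to at least $\min\{R_j,\rho\}-R_{j+1}=\Delta_j(x,y)$. Therefore
\begin{align*}
\Delta_j(x,y)\leq2|\delta\varphi_{j,z}(x,y)|+2|\delta\varphi_{j,z'}(x,y)|.
\end{align*}
Both balls have $\sigma$-measure at least $\theta^{j+1}$. Choosing $z$ and $z'$ so as to minimize the two terms, we find that
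\begin{align*}
\Delta_j^q\leq4^q\theta^{-j-1}\int_Z|\delta\varphi_{j,z}|^q\,d\sigma(z)\qquad\text{on }M\times M.
\end{align*}

Let $s=q/p>1$. We integrate with respect to $\mu$ and use (\ref{test}), (\ref{mean}) and (\ref{max}):
\begin{align*}
\|\Delta_j\|_{L^q(\mu)}^q\leq4^q\theta^{-j-1}\int_Za_{j,z}^s\,d\sigma(z)\leq16^q\big(8\cdot2^{-qj}\big)^{s-1}.
\end{align*}
Since $(s-1)/q=\frac1p-\frac1q\leq1$, it follows that
\begin{align*}
\sum_{j\geq0}\|\Delta_j\|_{L^q(\mu)}\leq128\sum_{j\geq0}2^{-j(s-1)}\leq\frac{128}{\log2}\cdot\frac{s}{s-1}\leq\Lambda_{p,q}.
\end{align*}
So the right-hand side of (\ref{telescope}) has norm at most $\Lambda_{p,q}$ in $L^q(\mu)$. Let $Z$ increase to a countable dense subset of $M$ and apply the Monotone Convergence Theorem.
\end{proof}

\begin{remark}
Telescoping over the radii of balls of prescribed measure is the idea of Bourgain \cite{Bourgain85}. Taking the ratio of successive measures exponential in $q$ is that of Matou\v{s}ek \cite{Matousek}. Their test functions are distances to random sets, and all $j$ contribute equally to their bounds. Here the localized functions $\varphi_{j,z}$ and the estimate (\ref{max}) make the contributions summable.
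\end{remark}

\section{Lifting Inequalities with a Gain of Integrability}\label{section gain}
We now pass to Sobolev functions. Let $u\in W^{1,p}(\Omega,X)$ and let $\varphi:X\rightarrow[0,\infty)$ be $1$-Lipschitz. By the results of \cite[Section 3]{AK}, the function $f=\varphi\circ u-\varphi(0)$ belongs to $W^{1,p}(\Omega,\R)$ and $|D_jf|\leq\|D_ju\|_X$. The gradient of a real-valued Sobolev function vanishes almost everywhere on each level set, so
\begin{align}\label{chain}
|\nabla f|\leq1_{\{\varphi\circ u>0\}}|\nabla u|\qquad\text{almost everywhere.}
\end{align}

\begin{theorem}[Lifting Theorem]\label{main}
Let $1\leq p<q<\infty$. For every open set $\Omega\subset\R^d$, every $\sigma$-finite Borel measure $\mu$ on $\Omega\times\Omega$ and every Banach space $X$ we have
\begin{align*}
C_X(\mu)\leq\Lambda_{p,q}\,C_\R(\mu).
\end{align*}
The same holds with $2\Lambda_{p,q}$ if $|\nabla u|^p$ is replaced by $\|u\|_X^p+|\nabla u|^p$ in (\ref{twopoint}).
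\end{theorem}

\begin{proof}
Suppose that the scalar constant $C$ is finite, and let $u\in W^{1,p}(\Omega,X)$ be continuous. We may assume that $X$ is separable. Let $\tilde\mu$ be the image of $\mu$ under $u\times u$, and define a measure on $X$ by
\begin{align*}
m(A):=C^p\int_{u^{-1}(A)}|\nabla u|^p.
\end{align*}
For $\varphi$ and $f$ as above, the scalar inequality and (\ref{chain}) give
\begin{align*}
\|\delta\varphi\|_{L^q(\tilde\mu)}=\|\delta f\|_{L^q(\mu)}\leq C\|\nabla f\|_p\leq m(\{\varphi>0\})^{1/p}.
\end{align*}
Theorem \ref{key} yields $\|\delta u\|_{L^q(\mu,X)}\leq\Lambda_{p,q}C\|\nabla u\|_p$.

For the second assertion note that $|f|\leq\|u\|_X$, and that $f(\xi)=0$ if $\varphi$ vanishes both at $u(\xi)$ and at $0$. Hence (\ref{test}) holds with
\begin{align*}
m(A):=C^p\int_{u^{-1}(A)}\big(\|u\|_X^p+|\nabla u|^p\big)+1_A(0)\,C^p\int_\Omega\|u\|_X^p,
\end{align*}
and we conclude as before.
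\end{proof}

\begin{remark}
The only property of the gradient used here is (\ref{chain}). The proof therefore applies to weighted Sobolev spaces. It also applies to minimal weak upper gradients on metric measure spaces, without any doubling condition.
\end{remark}

The next version covers fractional energies and weighted graphs. For a map $u$ into a metric space we write $\rho_u(\xi,\eta)=\rho(u(\xi),u(\eta))$.

\begin{theorem}\label{nonlocal}
Let $1\leq p<q<\infty$, let $S$ be a measurable space and let $\mu,\nu$ be measures on $S\times S$. Let $C>0$ be such that
\begin{align*}
\|\delta f\|_{L^q(\mu)}\leq C\|\delta f\|_{L^p(\nu)}
\end{align*}
for all measurable $f:S\rightarrow\R$. Then
\begin{align*}
\|\rho_u\|_{L^q(\mu)}\leq2\Lambda_{p,q}\,C\,\|\rho_u\|_{L^p(\nu)}
\end{align*}
for every measurable map $u$ from $S$ into a separable metric space $(M,\rho)$.
\end{theorem}

\begin{proof}
Assume that the right-hand side is finite. Apply Theorem \ref{key} to the image of $\mu$ under $u\times u$ and to
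\begin{align*}
m(A):=C^p\int\big(1_A(u(\xi))+1_A(u(\eta))\big)\rho_u(\xi,\eta)^p\,d\nu(\xi,\eta).
\end{align*}
Condition (\ref{test}) follows from the hypothesis with $f=\varphi\circ u$.
\end{proof}

\begin{example}
The factor in Theorem \ref{nonlocal} is optimal up to an absolute constant. It suffices to see this for $q\leq2p$. Let $S$ be a graph with $n$ vertices from a family of $3$-regular expanders. Let $\mu$ and $\nu$ be the uniform distributions on all pairs and on all adjacent pairs. Matou\v{s}ek \cite{Matousek} proved that $\|\delta f\|_{L^q(\mu)}\leq cq\|\delta f\|_{L^q(\nu)}$, where $c$ depends only on the expansion. So the hypothesis holds with $C=cq(3n)^{1/p-1/q}$. For the identity map and the graph metric, $\|\rho\|_{L^p(\nu)}=1$ and $\|\rho\|_{L^q(\mu)}\geq c'\log n$. Choosing $\log n$ comparable to $pq/(q-p)$, we lose a factor of order $p/(q-p)\geq\frac12q/(q-p)$.
\end{example}

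\section{Lifting Inequalities on the Whole Space}\label{section nogain}
In Sections \ref{section nogain}--\ref{section one} we take $\Omega=\R^d$ and allow all exponents.

\begin{theorem}\label{classification}
Let $d\geq1$ and $1\leq p,q<\infty$. The following assertions are equivalent.
\begin{compactenum}[(i)]
\item For all $\mu$ and $X$, if $C_\R(\mu)<\infty$ then $C_X(\mu)<\infty$.
\item There exists $c=c(d,p,q)$ such that $C_X(\mu)\leq c\,C_\R(\mu)$ for all $\mu$ and $X$.
\item $q>p$, or $p>d$, or $p=1$ and $d\leq2$.
\end{compactenum}
\end{theorem}

Clearly (ii) implies (i). That (iii) implies (ii) follows from Theorem \ref{main} and the two propositions of this section. If (iii) fails, then either $1<p\leq d$ and $q\leq p$, or $p=q=1$ and $d\geq3$. Theorems \ref{tree counterexample} and \ref{one counterexample} disprove (i) in these two cases, which will complete the proof.\\

The first proposition is close to Semmes' theorem \cite{Semmes} on bi-Lipschitz embeddings of the metrics defined by $A_1$-weights. We give a direct argument.

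\begin{proposition}
If $p>d$, then $C_X(\mu)\leq c(d,p)\,C_\R(\mu)$ for all $q$, $\mu$ and $X$.
\end{proposition}

\begin{proof}
Let $u\in W^{1,p}(\R^d,X)$ be continuous and let $r=(d+p)/2$. Let $G(\xi)$ be the supremum of $(\int|\nabla u|^r\,d\omega_B)^{1/r}$ over all open balls $B\ni\xi$. By the Maximal Theorem $\|G\|_p\leq c\|\nabla u\|_p$. For $k\in\mathbb{Z}$ the set $U_k=\{G>2^k\}$ is open and has finite measure. Decompose it into Whitney cubes $Q$, see \cite[Chapter VI]{Stein}. Then $\dist(Q,U_k^c)\leq4\diam Q$, and the cubes $\frac98Q$ lie in $U_k$ and have bounded overlap.

Choose smooth functions $0\leq\chi_Q\leq1$, supported in $\frac98Q$ and equal to $1$ on $\frac{17}{16}Q$, with $|\nabla\chi_Q|\leq c/\diam Q$. With $\xi^Q$ the center of $Q$, put
\begin{align*}
f_{k,Q,i}(\xi):=2^k\chi_Q(\xi)(\xi_i-\xi^Q_i)\qquad(i=1,\ldots,d).
\end{align*}
Enumerate these functions as $(f_l)$. They satisfy
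\begin{align*}
\sum_l|\nabla f_l|\leq c\sum_k2^k1_{U_k}\leq2cG.
\end{align*}

Suppose that $u(\xi)\neq u(\eta)$. Let $B$ be the open ball with center $\xi$ and radius $160\sqrt d\,|\xi-\eta|$. Morrey's inequality, applied to $\langle u,x'\rangle$ for a norming functional $x'$, gives
\begin{align*}
\|\delta u(\xi,\eta)\|_X\leq c\,a\,|\xi-\eta|,\qquad a:=\Big(\int|\nabla u|^r\,d\omega_B\Big)^{1/r}.
\end{align*}
If $2^k<a\leq2^{k+1}$, then $B\subset U_k$. A Whitney cube $Q\ni\xi$ of $U_k$ therefore has side length at least $32|\xi-\eta|$, and so $\eta\in\frac{17}{16}Q$. This proves that $\|\delta u\|_X\leq c\sup_l|\delta f_l|$ everywhere. With independent random signs $\varepsilon_l$ we have
\begin{align*}
\Big\|\max_{l\leq L}|\delta f_l|\Big\|_{L^q(\mu)}\leq\E\Big\|\sum_{l\leq L}\varepsilon_l\,\delta f_l\Big\|_{L^q(\mu)}\leq2c\,C_\R(\mu)\|G\|_p.
\end{align*}
Now let $L\rightarrow\infty$.
\end{proof}

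In the plane we use the following result.

\begin{theorem}[Planar Embedding Theorem \cite{Planar}]\label{planar}
There is a constant $D$ such that the path metric of every finite connected planar graph with positive edge lengths embeds into $L^1$ with distortion at most $D$.
\end{theorem}

The $L^1$-pseudometrics on a finite set form the closed cone generated by the finitely many cut pseudometrics. Hence edges of length zero may be allowed, and $L^1$ may be replaced by a finite-dimensional $\ell^1$-space.

\begin{proposition}
If $p=q=1$ and $d\leq2$, then $C_X(\mu)\leq c\,C_\R(\mu)$ for all $\mu$ and $X$, with an absolute constant $c$.
\end{proposition}

\begin{proof}
By cutting off, mollifying and using Fatou's Lemma, it suffices to consider $u\in C_c^\infty(\R^d,X)$.

For $d=1$ let $f(t)=\int_{-\infty}^t\|u'\|_X$, so that $\|\delta u\|_X\leq|\delta f|$. The functions $f_R(t)=f(t)\min\{1,(R-|t|)^+\}$ converge pointwise to $f$ and satisfy $\|f_R'\|_1\leq3\|u'\|_1$. Fatou's Lemma gives the claim.

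For $d=2$ take a square grid of mesh $h$ which covers a square containing the support of $u$ in its interior. Give each edge $e$ the length $\|\delta u(e)\|_X$. The path pseudometric $\rho_h$ dominates $\|\delta u\|_X$. By Theorem \ref{planar} there are finitely many real functions $f_l$ on the vertices with
\begin{align*}
\rho_h\leq\sum_l|\delta f_l|\leq D\rho_h.
\end{align*}
They are constant on the boundary of the grid, and we may assume that they vanish there. Extend them bilinearly to each small square and by zero outside the grid. The map $(f_l)$ into $\ell^1$ is Lipschitz uniformly in $h$. Thus $\sum_l|\delta f_l|\geq\|\delta u\|_X-c_uh$ on $\R^2\times\R^2$, with $c_u$ independent of $h$. It follows that
\begin{align*}
\int(\|\delta u\|_X-c_uh)^+\,d\mu&\leq C_\R(\mu)\sum_l\|\nabla f_l\|_1\\
&\leq C_\R(\mu)\,Dh\sum_e\|\delta u(e)\|_X.
\end{align*}
As $h\rightarrow0$, the sum $h\sum_e\|\delta u(e)\|_X$ tends to $\int(\|D_1u\|_X+\|D_2u\|_X)$, which is at most $\sqrt2\|\nabla u\|_1$.
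\end{proof}

\section{Trees and Spaces that are not Superreflexive}\label{section trees}
We turn to the negative results, starting with $p>1$.

\begin{theorem}\label{tree counterexample}
Let $1<p\leq d$ and $1\leq q\leq p$, and suppose that $X$ is not superreflexive. There is a measure $\mu$ on $\R^d\times\R^d$ with a locally integrable density such that $C_\R(\mu)<\infty$ and $C_X(\mu)=\infty$.
\end{theorem}

Here and in the next section it is enough to construct finite, compactly supported, absolutely continuous measures $\mu_l$ with
\begin{align}\label{ratios}
0<C_\R(\mu_l)<\infty\qquad\text{and}\qquad C_X(\mu_l)\geq4^lC_\R(\mu_l)\qquad(l\geq1).
\end{align}
Indeed, multiply them by constants so that $C_\R(\mu_l)=2^{-l}$, and translate them so that their supports go to infinity. Then $\mu=\sum_l\mu_l$ satisfies $C_\R(\mu)\leq1$ and $C_X(\mu)\geq2^l$ for all $l$.\\

Both constructions use the same random pair of vertices of a tree. Let $b\geq2$, $K\geq1$ and $n=2^K$. Let $T$ be the tree of all words of length at most $n$ in $b$ letters, with root $\emptyset$ and graph metric $\rho_T$. We write $|v|$ for the length of $v$ and $v^-$ for its parent. Make the following choices, each uniformly at random:
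\begin{compactenum}[(a)]
\item a number $k\in\{0,\ldots,K-1\}$;
\item a multiple $t$ of $2^{k+1}$ in $(0,n]$;
\item a word $V$ of length $t$;
\item a word $V'$ of length $t$ whose longest common prefix with $V$ has length exactly $t-2^k$.
\end{compactenum}
Then $(V,V')$ and $(V',V)$ have the same law, and $\rho_T(V,V')=2^{k+1}$. The next lemma is a form of the Markov convexity of the real line, see \cite{Bourgain86} and \cite{LNP}.

\begin{lemma}\label{tree lemma}
Let $1<p<\infty$. For every $F:T\rightarrow\R$ we have
\begin{align}\label{markov}
\E\frac{|F(V)-F(V')|^p}{\rho_T(V,V')^p}\leq\frac{c_p}{K^{\min\{1,p/2\}}\,n}\sum_{v\neq\emptyset}b^{-|v|}|F(v)-F(v^-)|^p.
\end{align}
Moreover, for every $v\in T$,
\begin{align}\label{marginal}
\E\big(\rho_T(V,V')^{-p}\,1_{\{V=v\}}\big)\leq\frac{c_p}{Kn}\,b^{-|v|}.
\end{align}
\end{lemma}

\begin{proof}
For a leaf $w$ let $F_w(t)$ be the value of $F$ at the prefix of $w$ of length $t$. Let $y_w$ be the function on $(0,1]$ which equals $F_w(t)-F_w(t-1)$ on $(\frac{t-1}n,\frac tn]$. Number its dyadic martingale differences $d_{w,0},\ldots,d_{w,K-1}$ from fine to coarse. For $t$ a multiple of $2^{k+1}$,
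\begin{align*}
|d_{w,k}|=2^{-k-1}\big|F_w(t)-2F_w(t-2^k)+F_w(t-2^{k+1})\big|
\end{align*}
on $(\frac{t-2^{k+1}}n,\frac tn]$. Now $F(V)-F(V')$ is the difference of two such second differences, taken along leaves below $V$ and below $V'$. So the left-hand side of (\ref{markov}) is at most the mean over all leaves $w$ of
\begin{align*}
\frac{2^p}K\int_0^1\sum_k|d_{w,k}|^p\leq\frac{2^p}{K^{\min\{1,p/2\}}}\int_0^1\Big(\sum_k|d_{w,k}|^2\Big)^{p/2}.
\end{align*}
By Paley's square function inequality the last integral is at most $c_p\|y_w\|_p^p$. Averaging over $w$ gives (\ref{markov}). The left-hand side of (\ref{marginal}) is at most $\frac1K\sum_k\frac{2^{k+1}}n2^{-(k+1)p}b^{-|v|}$, and $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree counterexample}]
All constants in this proof are independent of $K$. Choose $b\geq2$ and $\kappa>0$ such that the open unit ball contains $b$ disjoint closed balls of radius $\kappa$. If $p<d$ we also require $b^{-1/(d-p)}<\kappa$. This is possible for large $b$, since one can take $\kappa=c_db^{-1/d}$. Put $s_0=1$ and
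\begin{align*}
s_j=b^{-j/(d-p)}\quad\text{if }p<d,\qquad s_j=\kappa s_{j-1}\exp\big(-b^{j/(d-1)}\big)\quad\text{if }p=d.
\end{align*}

We define open balls $B_v$ of radius $s_{|v|}$, beginning with the unit ball $B_\emptyset$. If $|v|<n$, place in $B_v$ a rescaled copy of the above configuration. It consists of balls $B_w'$ of radius $\kappa s_{|v|}$, indexed by the children $w$ of $v$. Let $B_w$ be concentric with $B_w'$, and put
\begin{align*}
G_v:=B_v\setminus\bigcup_{w^-=v}\overline{B_w'},\qquad A_w:=B_w'\setminus\overline{B_w}.
\end{align*}
These sets are pairwise disjoint. Each $G_v$ is similar to one of two fixed smooth domains, which are connected because $d\geq2$. The radii were chosen so that $s_j^{p-d}\leq b^j$ and the ring $A_w$ has $p$-capacity $\gamma b^{-|w|}$, with a constant $\gamma>0$. Define
\begin{align*}
\mu:=\E\big(\rho_T(V,V')^{-q}\,\omega_{G_V}\otimes\omega_{G_{V'}}\big).
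\end{align*}

Let $f\in W^{1,p}(\R^d,\R)$ be continuous and let $F(v)$ be its mean over $G_v$. Let $f_\Sigma$ be its mean over a boundary sphere $\Sigma$ of $G_v$. The Poincar\'e and trace inequalities give
\begin{align*}
\int|f-F(v)|^p\,d\omega_{G_v}+|f_\Sigma-F(v)|^p\leq c\,b^{|v|}\int_{G_v}|\nabla f|^p.
\end{align*}
Averaging $f$ over rotations does not increase its energy on $A_w$, so
\begin{align*}
\gamma b^{-|w|}|f_{\partial B_w'}-f_{\partial B_w}|^p\leq\int_{A_w}|\nabla f|^p.
\end{align*}
Adding these estimates we obtain
\begin{align*}
\sum_{v\neq\emptyset}b^{-|v|}\Big(|F(v)-F(v^-)|^p+\int|f-F(v)|^p\,d\omega_{G_v}\Big)\leq c\|\nabla f\|_p^p.
\end{align*}
Since $q\leq p$, Jensen's inequality and both parts of Lemma \ref{tree lemma} yield
\begin{align*}
\|\delta f\|_{L^q(\mu)}^p\leq\E\iint\frac{|\delta f|^p}{\rho_T(V,V')^p}\,d\omega_{G_V}\,d\omega_{G_{V'}}\leq\frac{c}{K^{\min\{1,p/2\}}\,n}\|\nabla f\|_p^p.
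\end{align*}

By Bourgain's theorem \cite{Bourgain86}, the finite binary trees embed with uniformly bounded distortion into every space that is not superreflexive. Our tree embeds into a binary tree with distortion depending only on $b$. Hence there are $x_v\in X$ with $x_\emptyset=0$ and
\begin{align*}
\rho_T(v,w)\leq\|x_v-x_w\|_X\leq c\,\rho_T(v,w).
\end{align*}
Let $u=x_v$ on $G_v$ and $u=0$ outside $B_\emptyset$. On $A_w$ interpolate between $x_{w^-}$ and $x_w$ by means of the capacitary potential. Then $u$ is Lipschitz, $\|\nabla u\|_p^p\leq c\sum_{w\neq\emptyset}b^{-|w|}=cn$ and $\|\delta u\|_{L^q(\mu,X)}\geq1$. Consequently
\begin{align*}
C_X(\mu)\geq c\,K^{\min\{1/p,1/2\}}\,C_\R(\mu)
\end{align*}
with $c>0$. As $K$ is arbitrary, this gives (\ref{ratios}).
\end{proof}

\section{Integrable Gradients in Dimension at Least Three}\label{section one}
The previous construction cannot work for $p=1$, because trees embed isometrically into $\ell^1$. We still obtain a counterexample if there is room for one more direction.

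\begin{theorem}\label{one counterexample}
Let $p=q=1$ and $d\geq3$. There is a measure $\mu$ on $\R^d\times\R^d$ with a locally integrable density such that $C_\R(\mu)<\infty$ and $C_{c_0}(\mu)=\infty$.
\end{theorem}

We start with a function that jumps across a horizontal plate, and split the plate into thin cells indexed by a tree and a height. Then we split the walls between these cells in the same way, and so on. A vector-valued function can separate the cells of all generations at bounded total cost. A real-valued function has to be almost constant on the cells and almost monotone in the vertical direction in most generations. Its level sets are then described by Lipschitz functions on the tree, to which Lemma \ref{tree lemma} applies. Forcing monotone cuts by iteration is the coarse differentiation idea used by Lee and Raghavendra \cite{LR} for graphs.\\

We write $\xi=(y,s)\in\R^{d-1}\times\R$. Let $T$ be the tree of Section \ref{section trees} with $b=2$ and depth $n=2^K$, and put $H=2n$. Constants $c$ depend only on $d$, while constants $c_K$ may also depend on $K$.

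\subsection*{The model}
Let $Q_\emptyset=(0,1)^{d-1}$. Inside $Q_v$ choose open cubes $Q_w'$ for the children $w$ of $v$, with disjoint closures contained in $Q_v$. Let $Q_w$ be concentric with $Q_w'$ and half as large. Put $G_v=Q_v\setminus\bigcup_{w^-=v}\overline{Q_w'}$ and $A_w=Q_w'\setminus\overline{Q_w}$. Let $(\lambda_v)$ be a continuous, piecewise affine partition of unity on $Q_\emptyset$ with $\lambda_v=1$ on $G_v$, such that exactly $\lambda_w$ and $\lambda_{w^-}$ are positive on $A_w$. Since $d-1\geq2$, each set $\{\lambda_v>0\}$ is connected.

Fix a continuous, piecewise affine $\beta:\overline{Q_\emptyset}\rightarrow[0,1]$ which vanishes exactly on the boundary and equals $1$ on all $Q_w'$. The \emph{sheets} are the graphs of the $2H$ functions
\begin{align*}
g_i:=\beta\cdot\Big(i+\sum_{|v|\equiv i}\lambda_v\Big)\qquad(-H\leq i<H),
\end{align*}
where congruences are modulo $2$. They divide the box $R=Q_\emptyset\times(-H-1,H+1)$ into a top region, a bottom region and the connected \emph{cells}
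\begin{align*}
[v,i]:=\{(y,s)\in R:|s-i\beta(y)|<\beta(y)\lambda_v(y)\}\qquad(|i|<H,\ i\equiv|v|).
\end{align*}
It is convenient to let $[v,i]$ denote the top region if $i\geq H$ and the bottom region if $i\leq-H$. Above $A_w$ the sheets are distinct, and a vertical line passes through $[v_i,i]$ for $i=-H,\ldots,H$, where $v_i\in\{w,w^-\}$ and $|v_i|\equiv i$. We call this sequence the \emph{column} of $w$. Above $G_v$ the sheets coincide in pairs, except possibly the first and the last one, and such a pair separates $[v,i]$ from $[v,i+2]$.\\

Let $v\mapsto x_v$ be an isometry of $T$ into $\ell^\infty(T)$ with $x_\emptyset=0$, and let $\chi(i)=\min\{1,2-|i|/n\}$. Define a step function $W=(W_1,W_2)$ on $R$ by
\begin{align*}
W_1=\frac{i}{2H},\qquad W_2=\frac{\chi(i)}{4H}\,x_v\qquad\text{on }[v,i]\quad(|i|\leq H).
\end{align*}
It equals $(\pm\frac12,0)$ in the top and bottom regions. We have $\|x_v\|\leq n$, and $\chi$ is $\frac1n$-Lipschitz. Therefore:
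\begin{quote}
Across a sheet of multiplicity $j$, the function $W_1$ jumps by $j/(2H)$, and the jump of $W_2$ has norm at most $j/(2H)$.
\end{quote}

For each $w\neq\emptyset$ fix an open cube $E_w$ with closure in $A_w$. Put $s_i=i$ for $|i|<H$ and $s_{\pm H}=\pm(H+1)$. In each cell choose a \emph{core}, by which we mean a connected Lipschitz domain with closure in the cell that contains all slices $\overline{E_w}\times\{s_i\}$ lying in the cell. As cores of the top and bottom regions take the two slabs in $R$ where $|s|>H+\frac12$. Let $\omega_{v,i}$ be normalized Lebesgue measure on the core of $[v,i]$, and let $O$ be the union of all cores.

Let $I$ be uniformly distributed on the even integers in $[-n,n]$ and independent of $(V,V')$. As $|V|=|V'|$ is even, we can define
\begin{align*}
\nu:=\E\big(\rho_T(V,V')^{-1}\,\omega_{V,I}\otimes\omega_{V',I}\big).
\end{align*}
Then
\begin{align}\label{model vector}
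\int\|\delta W_2\|\,d\nu=\frac1{4H}.
\end{align}
Real-valued functions gain a factor $K^{-1/2}$, up to two error terms.

\begin{lemma}\label{model scalar}
Let $f\in W^{1,1}(R,\R)\cap C(\overline R)$. Put
\begin{align*}
J(y)&:=|f(y,s_H)-f(y,s_{-H})|,\\
e(y)&:=\sum_{i=-H}^{H-1}|f(y,s_{i+1})-f(y,s_i)|-J(y)\geq0.
\end{align*}
Then
\begin{align*}
\int|\delta f|\,d\nu\leq\frac{c}{H\sqrt K}\int_{Q_\emptyset}J+c_K\sum_{w\neq\emptyset}\int_{E_w}e+c_K\int_O|\nabla f|.
\end{align*}
\end{lemma}

\begin{proof}
Let $F$ assign a real number $F[v,i]$ to each cell, and values $F^+$ and $F^-$ to the top and bottom regions. Let $e_w(F)\geq0$ be the variation of $F$ along the column of $w$ minus $|F^+-F^-|$. We claim that
\begin{align}\label{discrete}
\E\frac{|F[V,I]-F[V',I]|}{\rho_T(V,V')}\leq\frac{c}{H\sqrt K}|F^+-F^-|+\sum_{w\neq\emptyset}e_w(F).
\end{align}
Each term is the integral over $t\in\R$ of the same term for $1_{\{F>t\}}$. So we may assume that $F$ takes only the values $0$ and $1$. If $F$ is not monotone on some column, then the right-hand side is at least $2$ and (\ref{discrete}) holds. Otherwise $F$ is constant or, after possibly passing to $1-F$, it increases from $0$ to $1$ on every column. In the last case put
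\begin{align*}
\tau(v):=\min\{i\equiv|v|:F[v,i]=1\}.
\end{align*}
If $v$ and $w$ are adjacent, then $F[v,i]=1$ implies $F[w,i+1]=1$. Hence $\tau$ is $1$-Lipschitz on $T$. The mean over $I$ of $|F[V,I]-F[V',I]|$ is at most $|\tau(V)-\tau(V')|/H$. Now (\ref{markov}) with $p=2$, applied to $\tau$, proves (\ref{discrete}).

Apply (\ref{discrete}) to the means $F$ of $f$ over the cores. By the Poincar\'e and trace inequalities, the $L^1$-distance between $f$ and the corresponding mean is at most $c_K\int_O|\nabla f|$ on each core, on each slice $E_w\times\{s_i\}$ and on $Q_\emptyset\times\{s_{\pm H}\}$. Replacing $F$ by $f$ in every term of (\ref{discrete}) gives the assertion.
\end{proof}

\subsection*{The iteration}
Let $L=\max\{1,\max_i\|\nabla g_i\|_\infty\}$. Let $N$ be a large integer and put
\begin{align*}
\varepsilon:=\frac1{2L\sqrt N}.
\end{align*}
We assume that $\varepsilon(H+1)<1$. A \emph{plate} $P$ is the graph of an affine function $\alpha_P$ over a cube $Q_P=y_P+\ell_PQ_\emptyset$. Its \emph{box} is $R_P=\Phi_P(R)$, where
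\begin{align*}
\Phi_P(y,s):=\big(y_P+\ell_Py,\ \alpha_P(y_P+\ell_Py)+\varepsilon\ell_Ps\big).
\end{align*}
We call $P$ \emph{good} if $|\nabla\alpha_P|\leq1$.

\begin{proof}[Proof of Theorem \ref{one counterexample}]
For $k=0,\ldots,N$ we construct a step function $u_k$ with values in a finite-dimensional $\ell^\infty$-space, and a finite family $\mathcal P_k$ of plates with disjoint boxes. In the box of each $P\in\mathcal P_k$, the function $u_k$ will take one value $u_P^+$ above $P$ and one value $u_P^-$ below $P$. We put $a_P=\|u_P^+-u_P^-\|$ and call $a_P|Q_P|$ the \emph{mass} of $P$.

Let $u_0$ be the indicator function of $(0,1)^d$, and let $\mathcal P_0$ consist of the plate $Q_\emptyset\times\{0\}$. Given $u_k$, add a copy of $\ell^\infty(T)$ to the target, with the maximum norm. For $P\in\mathcal P_k$ define
\begin{align*}
u_{k+1}\circ\Phi_P:=\Big(\tfrac12(u_P^++u_P^-)+W_1\,(u_P^+-u_P^-),\ a_PW_2\Big)\qquad\text{on }R,
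\end{align*}
and let $u_{k+1}=(u_k,0)$ outside the boxes. Since $g_i=0$ on $\partial Q_\emptyset$, the traces on $\partial R_P$ do not change. So the jump of size $a_P$ across $P$ is replaced by jumps of size $a_P/(2H)$ across the images of the $2H$ sheets, counted with multiplicity.

These images form finitely many flat faces. In the relative interiors of the faces choose finitely many plates, the \emph{children} of $P$, with total mass at least $(1-\frac1{4N})a_P|Q_P|$. By using a sufficiently fine grid on a large compact part of each face, we can arrange that their boxes are disjoint, meet no other face, and have closures in $R_P\setminus\Phi_P(\overline O)$. Let $\mathcal P_{k+1}$ be the family of all children.\\

We first bound the variation of $u_N$. Consider the part of the jump set of $u_k$ which stems from the initial plate. Give it the measure $\|\text{jump}\|\,dy$, where $dy$ is horizontal area. Its total measure is $1$ for every $k$. On the image of the $i$-th sheet in $R_P$ the slope is $\nabla\alpha_P+\varepsilon\nabla g_i$, and $\int_{Q_\emptyset}\nabla g_i=0$. Hence the integral of the squared slope grows by at most $\varepsilon^2L^2$ in each step, and never exceeds $N\varepsilon^2L^2=\frac14$.

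This has two consequences. First, with the other $2d-1$ faces of the unit cube included,
\begin{align}\label{variation}
\int\|\text{jump of }u_N\|\,d\mathcal H^{d-1}\leq2d+1.
\end{align}
Second, the plates of $\mathcal P_k$ which are not good have total mass at most $\frac14$. All plates of $\mathcal P_k$ together have mass at least $\frac34$. So the good ones have mass at least $\frac12$.

Let $\nu_P$ be the image of $|Q_P|\,\nu$ under $\Phi_P\times\Phi_P$, and put
\begin{align*}
\mu:=\frac HN\sum_{k=0}^{N-1}\ \sum_{P\in\mathcal P_k\text{ good}}\nu_P.
\end{align*}
Later steps do not alter $u_{k+1}$ near the images of the closed cores of the cells, where it is locally constant. A sufficiently fine mollification $u\in C_c^\infty(\R^d,c_0)$ of $u_N$ therefore has the same values on these images. By (\ref{variation}) and (\ref{model vector}),
\begin{align}\label{lower}
\|\nabla u\|_1\leq2d+1\qquad\text{and}\qquad\int\|\delta u\|\,d\mu\geq\frac HN\cdot N\cdot\frac12\cdot\frac1{4H}=\frac18.
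\end{align}

Now let $f\in W^{1,1}(\R^d,\R)$ be continuous. For $y\in Q_P$ let $J_P(y)$ be the absolute difference of the values of $f$ at the top and the bottom of $R_P$ over $y$. Put $j_P=\int_{Q_P}J_P$, so that $j_P\leq\int_{R_P}|D_df|$. For $P\in\mathcal P_k$ with $k<N$, let $O_P$ be $R_P$ with the boxes of the children removed. The sets $O_P$ of all generations and the boxes of $\mathcal P_N$ are pairwise disjoint. With $P'$ running over the children of $P$, define
\begin{align*}
S_P(y)&:=\sum_{P':\,y\in Q_{P'}}J_{P'}(y)+\int_{\{s:(y,s)\in O_P\}}|D_df(y,s)|\,ds,\\
e_P&:=\int_{Q_P}(S_P-J_P)=\sum_{P'}j_{P'}+\int_{O_P}|D_df|-j_P.
\end{align*}
For almost every $y$, the number $S_P(y)$ bounds the variation of $f$ along any increasing finite sequence of points of the vertical segment in $\overline{R_P}$ over $y$ which avoids the boxes of the children. In particular $S_P\geq J_P$, and so $e_P\geq0$. The images of the slices $E_w\times\{s_i\}$ avoid these boxes. Thus the function $e$ of Lemma \ref{model scalar}, formed for $f\circ\Phi_P$, satisfies
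\begin{align*}
|Q_P|\sum_{w\neq\emptyset}\int_{E_w}e\leq e_P.
\end{align*}
If $P$ is good, then $|\nabla(f\circ\Phi_P)|\leq3\ell_P|\nabla f|\circ\Phi_P$. The Jacobian of $\Phi_P$ is $\varepsilon\ell_P^d$. Hence Lemma \ref{model scalar} gives, for good $P$,
\begin{align*}
\int|\delta f|\,d\nu_P\leq\frac c{H\sqrt K}\,j_P+c_K\,e_P+\frac{3c_K}\varepsilon\int_{O_P}|\nabla f|.
\end{align*}
In each generation the $j_P$ add up to at most $\|\nabla f\|_1$. The sum of the $e_P$ over all generations telescopes:
\begin{align*}
\sum_{k<N}\sum_{P\in\mathcal P_k}e_P\leq\sum_{P\in\mathcal P_N}j_P+\sum_{k<N}\sum_{P\in\mathcal P_k}\int_{O_P}|D_df|\leq\|\nabla f\|_1.
\end{align*}
We conclude that
\begin{align*}
C_\R(\mu)\leq\frac c{\sqrt K}+\frac{c_KH}N+\frac{3c_KH}{\varepsilon N}.
\end{align*}
For fixed $K$ we have $\varepsilon N=\sqrt N/(2L)\rightarrow\infty$. So $C_\R(\mu)\leq2c/\sqrt K$ for large $N$, whereas $C_{c_0}(\mu)\geq1/(16d+8)$ by (\ref{lower}). Letting $K$ grow gives (\ref{ratios}).
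\end{proof}

This also completes the proof of Theorem \ref{classification}.

\section{Embedding Theorems}\label{section embeddings}
We return to an arbitrary open set $\Omega$. By \cite[Section 6]{AK}, an embedding of $W^{1,p}(\Omega,\R)$ into $L^q(\Omega,\R)$ always carries over to $X$-valued functions. Theorem \ref{main} lets us add smoothness on the right. For $0<s<1$ let $W^{s,q}(\Omega,X)$ be the space of all $u\in L^q(\Omega,X)$ with
\begin{align*}
\int_\Omega\int_\Omega\frac{\|u(\xi)-u(\eta)\|_X^q}{|\xi-\eta|^{d+sq}}\,d\xi\,d\eta<\infty.
\end{align*}

\begin{corollary}
Let $1\leq p<q<\infty$ and $0<s<1$. If $W^{1,p}(\Omega,\R)\hookrightarrow W^{s,q}(\Omega,\R)$, then $W^{1,p}(\Omega,X)\hookrightarrow W^{s,q}(\Omega,X)$ for every Banach space $X$, with a bound independent of $X$.
\end{corollary}

\begin{proof}
The $L^q$-norm is controlled by the result of \cite{AK} just mentioned. For continuous $u$, the double integral is controlled by the second part of Theorem \ref{main}. Such functions are dense by the Meyers--Serrin argument, which uses only a partition of unity and mollification. Fatou's Lemma gives the general case.
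\end{proof}

\begin{corollary}[Sobolev--Poincar\'e inequality]
Let $1\leq p<q<\infty$ and let $\pi$ be a Borel probability measure on $\Omega$. Suppose that
\begin{align*}
\inf_{a\in\R}\|f-a\|_{L^q(\pi)}\leq C\|\nabla f\|_p
\end{align*}
for all continuous $f\in W^{1,p}(\Omega,\R)$. Then
\begin{align*}
\inf_{x\in X}\|u-x\|_{L^q(\pi,X)}\leq2\Lambda_{p,q}\,C\|\nabla u\|_p
\end{align*}
for every Banach space $X$ and all continuous $u\in W^{1,p}(\Omega,X)$.
\end{corollary}

\begin{proof}
We have $C_\R(\pi\otimes\pi)\leq2C$. Apply Theorem \ref{main} and take $x=u(\eta)$ for a suitable $\eta$.
\end{proof}

In particular, a scalar constant which does not depend on the dimension gives a vector-valued one which does not either. We close by showing how the theorem that inspired our method follows from Theorem \ref{key}.

\begin{corollary}[Bourgain \cite{Bourgain85}, Matou\v{s}ek \cite{Matousek}]
Let $1\leq q<\infty$. Every metric space $(M,\rho)$ with $n\geq3$ points embeds into $L^q$ with distortion at most $c(1+\frac{\log n}q)$, where $c$ is an absolute constant.
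\end{corollary}

\begin{proof}
Let $\mu$ and $\nu$ be finite measures on $M\times M$ such that $\|\delta f\|_{L^q(\mu)}\leq\|\delta f\|_{L^q(\nu)}$ for all real $f$, and $\|\rho\|_{L^q(\nu)}\leq1$. By the duality in \cite[Section 15.5]{MatousekBook} it suffices to bound $\|\rho\|_{L^q(\mu)}$. Let $m$ be the sum of the two marginals of $\rho^q\nu$ and the uniform distribution on $M$, so that $m(M)\leq3$. Define $p$ by $\frac1p=\frac1q+\frac1{\log n}$. Nonempty sets have measure at least $1/n$. Hence every $1$-Lipschitz $\varphi\geq0$ satisfies
\begin{align*}
\|\delta\varphi\|_{L^q(\mu)}\leq m(\{\varphi>0\})^{1/q}\leq e\,m(\{\varphi>0\})^{1/p}.
\end{align*}
Theorem \ref{key} gives $\|\rho\|_{L^q(\mu)}\leq9e\Lambda_{p,q}$, and $\frac q{q-p}=1+\frac{\log n}q$.
\end{proof}

\begin{thebibliography}{HNVW16}

\bibitem[Ama95]{Amann} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol. I}, Birkh\"auser, 1995.

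\bibitem[AK18]{AK} W. Arendt and M. Kreuter, \emph{Mapping theorems for Sobolev spaces of vector-valued functions}, Studia Math. \textbf{240} (2018), 275--299; arXiv:1611.06161.

\bibitem[Bou85]{Bourgain85} J. Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. \textbf{52} (1985), 46--52.

\bibitem[Bou86]{Bourgain86} J. Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986), 222--230.

\bibitem[CJMW19]{CJMW} Y. Cheng, Z. Jiang, K. Munagala and K. Wang, \emph{Group fairness in committee selection}, arXiv:1905.04438 (2019).

\bibitem[CK01]{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem[HKST01]{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings}, J. Anal. Math. \textbf{85} (2001), 87--139.

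\bibitem[HNVW16]{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Vol. I}, Springer, 2016.

\bibitem[LNP09]{LNP} J. R. Lee, A. Naor and Y. Peres, \emph{Trees and Markov convexity}, Geom. Funct. Anal. \textbf{18} (2009), 1609--1659.

\bibitem[LR10]{LR} J. R. Lee and P. Raghavendra, \emph{Coarse differentiation and multi-flows in planar graphs}, Discrete Comput. Geom. \textbf{43} (2010), 346--362.

\bibitem[LLR95]{LLR} N. Linial, E. London and Y. Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica \textbf{15} (1995), 215--245.

\bibitem[Mat97]{Matousek} J. Matou\v{s}ek, \emph{On embedding expanders into $\ell_p$ spaces}, Israel J. Math. \textbf{102} (1997), 189--197.

\bibitem[Mat02]{MatousekBook} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem[Ope26]{Planar} OpenAI, \emph{Planar graph metrics embed into $L_1$ with constant distortion}, preprint, September 2026, \url{https://github.com/openai/math}.

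\bibitem[Sem93]{Semmes} S. Semmes, \emph{Bi-Lipschitz mappings and strong $A_\infty$ weights}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{18} (1993), 211--248.

\bibitem[Ste70]{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
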